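\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\into}{\hookrightarrow}

\title{Abelian Automorphism Groups of Hypersurfaces without Liftability or Coprimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix integers $d,N\ge 3$. When $d-1$ is prime, we classify all finite abelian groups of linear automorphisms of smooth hypersurfaces of degree $d$ in $\PP^{N-1}$ (Theorem \ref{theorem: main}). Apart from two families with $N=4$, they are the subgroups of the diagonal groups of Zheng's simple polynomials. This covers cubics and quartics of every dimension. In every degree, we prove the same embedding for non-liftable actions, and we classify the groups whose $(d-1)$-part has at most two generators. We find exactly the pairs $(d,N)$ for which simple polynomials account for all abelian groups (Theorem \ref{theorem: range}); they never do when $d-1$ is composite and $N\ge4$. Finally, we show that in arbitrary degree it is NP-hard to decide whether a given abelian group acts (Theorem \ref{theorem: hard}).
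\end{abstract}

\maketitle

\section{Introduction}
\label{section: introduction}
Fix integers $d\ge 3$ and $N\ge 3$, and let $V(F)\subset\PP^{N-1}$ be a smooth complex hypersurface of degree $d$. Its group $\Lin(V(F))$ of linear automorphisms is finite, and is the full automorphism group if $N\ge4$ and $(d,N)\ne(4,4)$, see \cite{MM}. We say that a group \emph{occurs} for $(d,N)$ if it is isomorphic to a subgroup of some such $\Lin(V(F))$. This paper asks which abelian groups occur.

\smallskip

Building on work of Gonz\'alez-Aguilera and Liendo \cite{GL} on cyclic groups, Zheng \cite{Zheng} introduced the simple polynomials, which are sums of Klein polynomials and chains in disjoint variables. He proved \cite[Theorem 4.3]{Zheng} that an abelian group $G\subset\Lin(V(F))$ embeds in the diagonal automorphism group of a simple polynomial in at most $N$ variables, under two hypotheses. The action must lift to $\GL(N,\CC)$, and the \emph{$(d-1)$-part} of $G$, that is, the product of its Sylow $p$-subgroups for $p\mid d-1$, must be cyclic. To our knowledge, classifications beyond these hypotheses are known only in small dimension. They include quintic threefolds \cite{OY}, cubic fourfolds and fivefolds \cite{May,PZ,YYZ,FWZ}, liftable actions on quartic surfaces \cite{PZ}, and non-liftable actions on surfaces \cite{Hay}. For quartic threefolds, Zhu \cite[Theorem 3.7]{Zhu} recently found $16$ maximal abelian groups, all of which come from simple polynomials. Criteria for liftability are given in \cite{GLM,XZ}.

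\smallskip

Our first goal is to decide when Zheng's conclusion holds with no hypothesis on $G$. We prove (Theorem \ref{theorem: main}) that it holds whenever $d-1$ is prime, and also for all non-liftable actions in any degree. The only exceptions are subgroups of $(\ZZ/2)^4$ and $\ZZ/(d-2)\times(\ZZ/2)^2$ acting on surfaces of even degree. This classifies the abelian groups that occur for $d=3,4,6,8,12,\dots$ in every dimension. On the other hand, the conclusion fails for every composite $d-1$ and every $N\ge4$ (Theorem \ref{theorem: range}). One further type of polynomial repairs it when the $(d-1)$-part has two generators, which settles all degrees for $N\le5$.

\smallskip

Here is an outline of the method. A diagonal group gives a multiset of $N$ characters, and smoothness gives an inequality between the numbers of characters in two related cosets (Lemma \ref{lemma: coset}). This is a form of a criterion of Oguiso and Yu. Following the inequality around the orbits of multiplication by $1-d$, as is done in \cite{Zheng,XZ} for groups of order prime to $d-1$, we reduce the whole problem to groups of order dividing a power of $d-1$ (Theorem \ref{theorem: reduction}). A non-liftable group is handled through the center of its preimage in $\GL(N,\CC)$. The main new step is an induction on multisets in place of polynomials: when $d-1$ is prime, one can delete characters in a controlled way without destroying the inequality.

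\smallskip

For composite $d-1$ and a $(d-1)$-part with three or more generators, we obtain the reduction but no explicit list. Our last results show an obstacle to such a list. We prove a sharp bound for the order of an abelian $2$-group of given rank when $d$ is odd (Theorem \ref{theorem: bound}). From it we deduce that deciding whether an abelian group occurs is NP-hard, already for degrees $d=2^v+1$ (Theorem \ref{theorem: hard}).

\smallskip

Section \ref{section: notation} fixes notation and proves the coset inequality. Section \ref{section: models} computes the groups of our model polynomials, and Section \ref{section: primary} treats groups of order dividing a power of $d-1$. The main theorems are stated and proved in Section \ref{section: abelian}. Section \ref{section: two} contains the application to $2$-groups.

\section{Notation and Preliminary Results}
\label{section: notation}
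\subsection{Abelian Groups and Smooth Polynomials}
Throughout the paper we put
\[
q=1-d.
\]
We write $\mu_n$ for the group of $n$-th roots of unity. The notation $A\into B$ means that $A$ is isomorphic to a subgroup of $B$. Recall that $A\into B$ if $A$ is a quotient of a finite abelian group $B$.

Let $G$ be a finite abelian group. Its \emph{rank} $r(G)$ is its least number of generators. We have $G=G'\times G''$, where $|G'|$ is prime to $q$ and $|G''|$ divides a power of $q$. We call $G$ a \emph{$q$-group} if $G=G''$. Let $P$ be a $q$-group with invariant factors $e_r\mid\cdots\mid e_1$, and let $l_i$ be the least integer with $e_i\mid q^{l_i}$. The \emph{length} of $P$ is
\[
\ell(P)=l_1+\cdots+l_r=\sum_{k\ge0}r(q^kP).
\]
Then $r(P)\le\ell(P)$, and $|P|$ divides $q^{\ell(P)}$. Rank and length do not increase on passing to subgroups, and both are subadditive on products.

\smallskip

All polynomials are complex and homogeneous of degree $d$. A polynomial $F$ is \emph{smooth} if its partial derivatives vanish simultaneously only at the origin. We write $G_F$ for the group of classes in $\PGL(N,\CC)$ of diagonal matrices that fix $F$. A subgroup of $\PGL(N,\CC)$ is \emph{liftable} if it is the isomorphic image of a subgroup of $\GL(N,\CC)$. To construct smooth polynomials we use the following criterion, which goes back to Kouchnirenko; see \cite[Theorem 2.2(b)]{HK}.

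\begin{lem}
\label{lemma: smooth}
Let $R$ be a set of monomials of degree $d$. Suppose that for every nonempty set $J$ of variables, either $R$ contains a monomial in the variables of $J$, or there are $|J|$ distinct variables $z\notin J$ for each of which $R$ contains the product of $z$ with a monomial in the variables of $J$. Then a general linear combination of the elements of $R$ is smooth.
\end{lem}

\subsection{Admissible Multisets}
Let $S$ be a finite multiset in a finite abelian group $M$, written additively. For $C\subset M$, let $m(C)$ be the number of elements of $S$ in $C$, counted with multiplicity. We put $|S|=m(M)$.

\begin{defn}
The multiset $S$ is \emph{admissible} if, for every $c\in M$ and every subgroup $H\subset M$,
\begin{equation}
\label{equation: coset}
m(c+H)\le m(qc+H).
\end{equation}
\end{defn}

If $S$ is admissible, then $s\in S$ implies $qs\in S$, and $S\cap K$ is admissible in $K$ for every subgroup $K$. For a finite diagonal group $A\subset\GL(N,\CC)$, the diagonal entries are characters $\chi_1,\dots,\chi_N$, which we call the \emph{weights}. They generate the character group of $A$. The next lemma is a version of \cite[Lemma 3.2]{OY} and \cite[Lemma 4.1]{Zheng}.

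\begin{lem}
\label{lemma: coset}
If $A$ fixes a smooth polynomial $F$, then its multiset of weights is admissible.
\end{lem}
\begin{proof}
Let $E$ be the subspace on which $x_i=0$ for all $i$ with $\chi_i\notin c+H$. Every monomial of $F$ has total weight $0$. Hence $\partial F/\partial x_j$ vanishes on $E$ unless $\chi_j\in qc+H$. Since $F$ is smooth, at least $\dim E=m(c+H)$ of its partial derivatives are nonzero on $E$.
\end{proof}

\begin{lem}
\label{lemma: count}
Let $S$ be a multiset in a $q$-group $P$.
\begin{enumerate}[(1)]
\item Suppose that $0\in S$ and that $S\cap q^kP$ generates $q^kP$ for all $k\ge0$. Then $S$ has at least $r(q^kP)$ distinct elements in $q^kP\setminus q^{k+1}P$, and at least $\ell(P)+1$ distinct elements in all. This applies if $S$ is nonempty, generates $P$ and is closed under multiplication by $q$.
\item If $S$ is admissible and generates $P$, then $|S|\ge2r(P)$.
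\end{enumerate}
\end{lem}
\begin{proof}
Every prime factor of $|P|$ divides $q$, so $q^kP/q^{k+1}P$ has the same rank as $q^kP$. This gives (1). For (2), let $r=r(P)>0$ and choose a prime $p$ with $\dim P/pP=r$. Some $r$ elements of $S$ form a basis of $P/pP$. Let $\phi\colon P\to\ZZ/p$ send each of them to $1$. By \eqref{equation: coset}, we have $m(\ker\phi)\ge m(\phi^{-1}(1))\ge r$.
\end{proof}

\section{Automorphisms of Simple and Linked Hypersurfaces}
\label{section: models}
Following \cite{Zheng}, the polynomials
\[
x_1^{d-1}x_2+\cdots+x_a^{d-1}x_1\qquad\text{and}\qquad x_1^{d-1}x_2+\cdots+x_{b-1}^{d-1}x_b+x_b^d
\]
are of \emph{type $K_a$} and of \emph{type $T_b$}, respectively. A \emph{simple polynomial} is a sum of such polynomials in disjoint variables, and it is smooth. We say that $G$ is \emph{of simple type} for $(d,N)$ if $G\into G_F$ for a simple polynomial $F$ in $N$ variables.

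Put $C_a=\mu_{|q^a-1|}$, which contains $C_1=\mu_d$. For a nonempty list $\mathbf a=(a_1,\dots,a_t)$ of positive integers, put
\[
|\mathbf a|=a_1+\cdots+a_t,\qquad D(\mathbf a)=(C_{a_1}\times\cdots\times C_{a_t})/\mu_d,
\]
with $\mu_d$ embedded diagonally. We write $1^s$ for $s$ entries equal to $1$. Note that $D(\mathbf a,1)\cong\prod C_{a_i}$. Also $D(\mathbf a)$ is a quotient of $D(\mathbf a,\mathbf b)$, so it embeds there.

\begin{lem}
\label{lemma: sum}
Let $F$ be the sum, in disjoint variables, of polynomials of types $K_{a_1},\dots,K_{a_t}$ and smooth polynomials $F_1,\dots,F_s$. If $F_j$ is fixed by a diagonal $q$-group $P_j$, then
\[
D(a_1,\dots,a_t,1^s)\times P_1\times\cdots\times P_s\into G_F.
\]
If each $F_j$ is of type $T_{b_j}$, we can take $P_j\cong\ZZ/(d-1)^{b_j-1}$, and the two groups are then isomorphic.
\end{lem}
\begin{proof}
This is the computation in \cite[Proposition 3.3]{Zheng}. The first diagonal entry identifies the group of diagonal matrices fixing a polynomial of type $K_a$ with $C_a$. For type $T_b$ it gives $\mu_d\times\mu_{(d-1)^{b-1}}$. In both cases $\mu_d$ consists of the scalars. Thus $F$ is fixed by $\prod C_{a_i}\times\prod(\mu_d\times P_j)$, and we divide by the scalar subgroup $\mu_d$.
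\end{proof}

\begin{prop}
\label{proposition: simple}
A finite abelian group $G$ is of simple type for $(d,N)$ if and only if there is a nonempty list $\mathbf a$, with at least $r(G'')$ entries equal to $1$, such that
\begin{equation}
\label{equation: simple}
G'\into D(\mathbf a)\qquad\text{and}\qquad|\mathbf a|+\ell(G'')\le N.
\end{equation}
The simple polynomial can then be chosen with exactly $r(G'')$ summands of type $T_b$ with $b\ge2$.
\end{prop}
\begin{proof}
If $G''\into\prod_{j=1}^s\ZZ/(d-1)^{b_j-1}$, then $r(G'')\le s$ and $\ell(G'')\le\sum(b_j-1)$. So the condition is necessary by Lemma \ref{lemma: sum}. Conversely, take the sum of polynomials of types $K_{a_i}$. Replace $r=r(G'')$ summands of type $K_1$ by summands of types $T_{l_1+1},\dots,T_{l_r+1}$, where the $l_i$ are those of $G''$. Then add summands of type $K_1$ until there are $N$ variables.
\end{proof}

We need one more type, in which two chains share their last variable.

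\begin{defn}
Let $a>b\ge1$, and let $f$ be a positive divisor of $d-1$. A \emph{linked polynomial} of type $L_{a,b}^f$ is a general linear combination of the monomials
\[
x_1^{d-1}x_2,\ \dots,\ x_a^{d-1}z,\qquad y_1^{d-1}y_2,\ \dots,\ y_b^{d-1}z,\qquad z^d,\qquad x_a^{d-f}y_b^f
\]
in the $a+b+1$ variables $x_1,\dots,x_a,y_1,\dots,y_b,z$.
\end{defn}

\begin{prop}
\label{proposition: linked}
A polynomial of type $L_{a,b}^f$ is smooth, and it is fixed by a diagonal group isomorphic to
\[
\ZZ/\bigl((d-1)^a/f\bigr)\times\ZZ/\bigl(f(d-1)^{b-1}\bigr).
\]
\end{prop}
\begin{proof}
We apply Lemma \ref{lemma: smooth}. If $J$ contains $z$, or both $x_a$ and $y_b$, or two consecutive variables of a chain, then the first alternative holds. Otherwise the successors of the variables of $J$ along the chains are distinct and lie outside $J$.

Consider the diagonal matrices fixing both $z$ and the polynomial. Their character group is generated by the weights $\xi$ of $x_1$ and $\eta$ of $y_1$, with the relations
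\[
q^a\xi=0,\qquad q^b\eta=0,\qquad(d-f)q^{a-1}\xi+fq^{b-1}\eta=0.
\]
As $a>b$, the entries of the relation matrix have greatest common divisor $f|q|^{b-1}$. Its $2\times2$ minors have greatest common divisor $|q|^{a+b-1}\gcd(q,f,d-f)=|q|^{a+b-1}$. The Smith normal form gives the result.
\end{proof}

\begin{rmk}
For $d=5$, the type $L_{2,1}^2$ gives a quintic surface with an action of $\ZZ/8\times\ZZ/2$. The type $L_{3,1}^2$ gives the group $\ZZ/32\times\ZZ/2$, which already appears in the list of Oguiso and Yu \cite{OY} for quintic threefolds. Peng and Zheng \cite{PZ} join two chains in a different way in their cubics of type $Y$.
\end{rmk}

\begin{defn}
A group $G$ is \emph{exceptional} for $(d,N)$ if $N=4$, $d$ is even, and $G\into(\ZZ/2)^4$ or $G\into\ZZ/(d-2)\times(\ZZ/2)^2$.
\end{defn}

\begin{lem}
\label{lemma: exceptional}
Every exceptional group occurs.
\end{lem}
\begin{proof}
Embed $\PGL(2,\CC)^2$ in $\PGL(4,\CC)$ by the tensor product. Let $E\cong(\ZZ/2)^2$ be the subgroup of $\PGL(2,\CC)$ generated by $\diag(1,-1)$ and the exchange of coordinates. The group $E\times E$ acts by signed permutations, so it preserves the Fermat surface of even degree. The surface $\sum_{i=1}^2(x_i^{d-1}y_i+y_i^{d-1}x_i)=0$ is preserved by $\mu_{d-2}\times E$. Here $\zeta\in\mu_{d-2}$ sends $(x_i,y_i)$ to $(\zeta x_i,y_i)$, and $E$ acts on the two pairs by signed permutations.
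\end{proof}

For a full treatment of non-liftable abelian actions on surfaces, see Hayashi \cite{Hay}.

\section{Groups of Order Dividing a Power of $d-1$}
\label{section: primary}
For a $q$-group $P$, let $\nu(P)$ be the least $n\ge1$ such that $P$ is isomorphic to a diagonal subgroup of $\GL(n,\CC)$ fixing a smooth polynomial. Since $P$ is isomorphic to its character group, Lemma \ref{lemma: coset} shows that $P$ is generated by an admissible multiset of size $\nu(P)$. By Lemma \ref{lemma: count}, and by considering sums of chains, we obtain
\begin{equation}
\label{equation: nu}
\max\{\ell(P)+1,\ 2r(P)\}\le\nu(P)\le\ell(P)+\max\{r(P),1\}.
\end{equation}

\begin{prop}
\label{proposition: prime}
Let $p$ be a prime dividing $d-1$ exactly once, and let $P$ be a nontrivial abelian $p$-group. Then $\nu(P)=\ell(P)+r(P)$, and $\ell(P)=\log_p|P|$.
\end{prop}
\begin{proof}
On a $p$-group, multiplication by $q$ is multiplication by $p$ followed by an automorphism that preserves all subgroups. Hence $\ell(P)=\log_p|P|$. We prove by induction on $|P|$ that every admissible multiset $S$ generating $P$ satisfies $|S|\ge\ell(P)+r(P)$. This is trivial for $P=0$, so let $r=r(P)\ge1$.

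Suppose that $r(qP)=r$. The admissible multiset $S\cap qP$ generates $qP$ and omits at least $r$ elements of $S$. By induction, $|S|-r\ge\ell(qP)+r=\ell(P)$.

Now suppose that $r(qP)<r$. Choose generators $\chi_1,\dots,\chi_r\in S$ of $P$, numbered so that $q\chi_1,\dots,q\chi_{r-1}$ generate $qP$. The subgroup $P_0=\langle\chi_1,\dots,\chi_{r-1}\rangle$ contains $pP$, so it has index $p$. Thus $r(P_0)=r-1$ and $\ell(P_0)=\ell(P)-1$. It suffices to find an admissible multiset generating $P_0$ with at most $|S|-2$ elements. If $m(P\setminus P_0)\ge2$, we take $S\cap P_0$.

Otherwise $\chi=\chi_r$ is the only element of $S$ outside $P_0$. Let $S_0$ be obtained from $S$ by deleting $\chi$ and one copy of $q\chi$. Since $q\chi\in pP$, the multiset $S_0$ still contains $\chi_1,\dots,\chi_{r-1}$. We check that it is admissible in $P_0$. Let $c\in P_0$, let $H\subset P_0$ be a subgroup, and put $C=c+H$ and $C'=qc+H$. The deletion can violate \eqref{equation: coset} only if $q\chi\in C'$ and $C\ne C'$, so assume this. Put
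\[
H^+=H+\langle\chi-c\rangle.
\]
We have $q(\chi-c)\in H$, hence $p(\chi-c)\in H$, and therefore $H^+\cap P_0=H$. So the cosets $c+H^+$ and $qc+H^+$ meet $P_0$ in $C$ and $C'$, and they are distinct. The first contains $\chi$, so the second does not. Applying \eqref{equation: coset} for $S$ to these two cosets gives $m(C)+1\le m(C')$. Hence the inequality for $C$ and $C'$ survives the deletion.
\end{proof}

In rank two we can compute $\nu$ in every degree.

\begin{prop}
\label{proposition: rank two}
Let $P$ be a $q$-group of rank two. Then $\nu(P)=\ell(P)+1$ if
\begin{equation}
\label{equation: rank two}
l_1>l_2\qquad\text{and}\qquad|P|\ \text{divides}\ q^{\ell(P)-1},
\end{equation}
and $\nu(P)=\ell(P)+2$ otherwise. In the first case the minimum is attained by a linked polynomial.
\end{prop}
\begin{proof}
By \eqref{equation: nu}, these are the only two possible values. Assume \eqref{equation: rank two}, and put $f=e_2/\gcd(e_2,q^{l_2-1})$. Then $f\mid q$ and $e_2\mid fq^{l_2-1}$. At each prime dividing $f$, the numbers $e_2$ and $fq^{l_2-1}$ have the same valuation. Since $e_1\mid q^{l_1}$ and $e_1e_2\mid q^{l_1+l_2-1}$, it follows that $e_1\mid q^{l_1}/f$. By Proposition \ref{proposition: linked}, a diagonal copy of $P$ fixes a polynomial of type $L_{l_1,l_2}^f$, which has $\ell(P)+1$ variables.

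Conversely, let $S$ be an admissible multiset of size $\ell(P)+1$ generating $P$. By Lemma \ref{lemma: count}(1), it has no repeated element, and it has exactly $r(q^kP)$ elements in $q^kP\setminus q^{k+1}P$. If $l_1=l_2$, then $S\cap q^{l_1-1}P$ has three elements and generates a group of rank two. This contradicts Lemma \ref{lemma: count}(2), so $l_1>l_2$.

If multiplication by $q$ were injective on $S\setminus\{0\}$, then $S$ would be a single sequence $s,qs,\dots,0$, and $P$ would be cyclic. So there are distinct nonzero $x,y\in S$ with $qx=qy$. The group $H=\langle x-y\rangle$ has order dividing $q$, and $m(qx+H)\ge m(x+H)\ge2$. If these two cosets coincide, then $dx\in H$, so $x\in H$, and the coset contains the three elements $x,y,0$. In either case the image of $S$ in $P/H$ has at most $|S|-2$ distinct elements. Lemma \ref{lemma: count}(1) gives $\ell(P/H)\le\ell(P)-2$. Hence $|P|$ divides $q^{\ell(P)-1}$.
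\end{proof}

\section{Abelian Automorphism Groups}
\label{section: abelian}
We now pass to arbitrary abelian groups. The first step separates the two parts of a diagonal group. When the order is prime to $d-1$, this is the argument of \cite[Theorem 4.2]{Zheng} and \cite[Lemma 4.3]{XZ}.

\begin{lem}
\label{lemma: orbits}
Let $A\subset\GL(N,\CC)$ be a finite diagonal group that contains the scalars $\mu_d$ and fixes a smooth polynomial $F$. Suppose that the multiplicity of every weight is divisible by $n$. Then there are positive integers $a_i,n_i$ and groups $M_i\into A''$, for $1\le i\le t$, such that:
\begin{enumerate}[(1)]
\item $N=n\sum a_in_i$, and $\ell(M_i)\le n_i-1$ for each $i$;
\item $A'/\mu_d\into D(a_1,\dots,a_t)$ and $A''\into\prod M_i$;
\item if $n=1$ and $a_i=1$, then $\nu(M_i)\le n_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M=M'\oplus M''$ be the character group of $A$. Let $S$ be the multiset of weights with all multiplicities divided by $n$, which is admissible. For $s\in M'$, let $S_s$ be the multiset of $u\in M''$ with $s+u\in S$. For a subgroup $H\subset M''$ we have $m(s+H)\le m(qs+H)$. Multiplication by $q$ permutes $M'$, so equality holds. Taking $H=M''$, and then $H=\langle S_s\rangle$, we see that $|S_s|$ and $\langle S_s\rangle$ are constant along each orbit of this permutation.

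Let $s_1,\dots,s_t$ represent the orbits on which $S_s$ is nonempty. Let $a_i$ be the size of the orbit of $s_i$, and put $n_i=|S_{s_i}|$ and $M_i=\langle S_{s_i}\rangle$. Then $N=n\sum a_in_i$. Given $k\ge0$, choose $s\in M'$ with $q^ks=s_i$. The set $q^kS_s$ lies in $S_{s_i}$, generates $q^kM_i$, and equals $\{0\}$ for large $k$. Lemma \ref{lemma: count}(1) now gives (1).

The characters $s_i$ generate $M'$. Each maps $A'$ into $C_{a_i}$ and restricts to the identity on $\mu_d$. Also $M''=\sum M_i$ is a quotient of $\prod M_i$. This proves (2).

For (3), let $E$ be the coordinate subspace of the $n_i$ variables with weights in $s_i+M''$. As $qs_i=s_i$, the derivatives of $F$ in the other variables vanish on $E$. So $F|_E$ is smooth. It is fixed by the image of $A''$ in $\GL(E)$, whose character group is $M_i$.
\end{proof}

For an abelian group $G\subset\Lin(V(F))$, let $\widetilde G$ be the group of matrices that fix $F$ and whose classes lie in $G$. It is a central extension of $G$ by $\mu_d$. If $G$ is liftable, then $\widetilde G$ is abelian. Conversely, if $\widetilde G$ is abelian, we diagonalize it and lift $G$ by normalizing the first entry to be $1$.

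\begin{thm}
\label{theorem: nonliftable}
Let $d,N\ge3$, and let $G$ be a non-liftable abelian group of linear automorphisms of a smooth hypersurface of degree $d$ in $\PP^{N-1}$. Then $G$ is of simple type or exceptional.
\end{thm}
\begin{proof}
Let $Z$ be the center of $\widetilde G$. The commutator is a nondegenerate alternating pairing on $\widetilde G/Z$ with values in $\mu_d$. Hence $\widetilde G/Z\cong B\times B$ for a nontrivial abelian group $B$. Let $n$, $e$ and $\rho$ be the order, exponent and rank of $B$. Then $e\mid d$.

Each $g\notin Z$ is conjugate to $\zeta g$ for a scalar $\zeta\ne1$. So the character of an irreducible constituent of $\CC^N$ vanishes outside $Z$, and the orthogonality relations show that its degree is $n$. We can therefore apply Lemma \ref{lemma: orbits} to $Z$ with this $n$. Put $W=Z'/\mu_d$ and $N_1=n\sum a_i$. Then $W\subset G'$, and
\[
G'/W\cong B\times B,\qquad W\into D(a_1,\dots,a_t),\qquad G''\cong Z''.
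\]
Since $n\ge2$, we also have
\begin{equation}
\label{equation: room}
N\ge N_1+2\sum(n_i-1)\ge N_1+\ell(G'')+r(G'').
\end{equation}

We will find a list $\mathbf b$ with $G'\into\prod C_{b_i}$ and $|\mathbf b|\le N_1$. First we choose characters $\theta_i\colon W\to C_{a_i}$ with trivial common kernel, as follows. If some $a_i$ equals $1$, renumber so that $a_1=1$. Then $W\into\prod_{i\ge2}C_{a_i}$, and we take $\theta_1$ to be trivial. Otherwise, fix a prime $\pi\mid e$. The group $D(a_1,\dots,a_t)$ is isomorphic to a subgroup of index $d$ in $\prod C_{a_i}$, so it embeds in a subgroup of index $\pi$. The latter is isomorphic to the product in which one factor is replaced by its subgroup of index $\pi$. After renumbering, we may thus take $\theta_1$ with values in the subgroup of index $\pi$ in $C_{a_1}$.

Extend each $\theta_i$ to a character of $G'$, keeping $\theta_1$ trivial if $a_1=1$. For $k\mid d$, the integer $(q^{ka}-1)/(q^a-1)$ is congruent to $k$ modulo $d$, so it is divisible by $k$. Hence $\zeta^k\in C_a$ implies $\zeta\in C_{ka}$. As $G'/W$ has exponent $e$, we get $\theta_i(G')\subset C_{b_i}$, where $b_i=ea_i$ for $i\ge2$, and $b_1=ea_1/\pi$ if $a_1\ge2$. If $a_1=1$, we put $b_1=0$ and omit it from the list.

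The common kernel $U\subset G'$ of the $\theta_i$ meets $W$ trivially, so $u=r(U)\le2\rho$. Choose $u$ characters of $G'/W$ with trivial common kernel on $U$. They take values in $\mu_d=C_1$. Thus the list $\mathbf b=(b_1,\dots,b_t,1^u)$ gives an embedding of $G'$, and
\begin{equation}
\label{equation: slack}
N_1-|\mathbf b|=(n-e)\sum_{i\ge2}a_i+(na_1-b_1-n)+(n-u).
\end{equation}
The first term is nonnegative. The second is zero if $a_1=1$. If $a_1\ge2$, it is at least $na_1/2-n\ge0$, and it can vanish only if $a_1=2$ and $e=n$. The third is nonnegative because $n\ge2^\rho\ge2\rho\ge u$. So $|\mathbf b|\le N_1$.

Append $\max\{r(G''),1\}$ entries $1$ to $\mathbf b$. By \eqref{equation: room} and Proposition \ref{proposition: simple}, the group $G$ is of simple type unless $G''$ is trivial and $|\mathbf b|=N_1=N$. In that case all three terms of \eqref{equation: slack} vanish. Then $B\cong(\ZZ/2)^\rho$ with $\rho\le2$, so $d$ is even. Moreover $u=2\rho$, so $G=W\times U$. There are three possibilities.
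\begin{itemize}
\item If $\rho=2$, then $n>e$, which forces $t=1$ and $a_1=1$. So $N=4$ and $G\cong(\ZZ/2)^4$.
\item If $\rho=1$ and $t=1$, then $N=2a_1\ge3$ forces $a_1=2$. So $N=4$ and $W\into D(2)\cong\ZZ/(d-2)$, and $G$ is exceptional.
\item If $\rho=1$ and $t\ge2$, then $\theta_2(G)=\theta_2(W)\subset C_{a_2}$. We can replace $b_2=2a_2$ by $a_2$. Then $|\mathbf b|<N$, and $G$ is of simple type.\qedhere
\end{itemize}
\end{proof}

The next theorem reduces the classification, in every degree, to the function $\nu$.

\begin{thm}
\label{theorem: reduction}
Let $d,N\ge3$, and let $G$ be a finite abelian group that is not exceptional. Then $G$ occurs for $(d,N)$ if and only if there are positive integers $a_1,\dots,a_t$ and groups $P_1,\dots,P_s\into G''$, with $t+s\ge1$, such that
\begin{equation}
\label{equation: reduction}
G'\into D(a_1,\dots,a_t,1^s),\qquad G''\into\prod_jP_j,\qquad\sum_ia_i+\sum_j\nu(P_j)\le N.
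\end{equation}
\end{thm}
\begin{proof}
The condition is sufficient by Lemma \ref{lemma: sum}, after adding summands of type $K_1$. Suppose that $G$ occurs. If the action is not liftable, then $G$ is of simple type. Proposition \ref{proposition: simple} then gives \eqref{equation: reduction}, with $P_j\cong\ZZ/e_j$ for the invariant factors $e_j$ of $G''$.

If the action is liftable, apply Lemma \ref{lemma: orbits} to $\widetilde G$ with $n=1$. Keep the integers $a_i\ge2$. As the groups $P_j$, take all $M_i$ with $a_i=1$ and all nontrivial $M_i$ with $a_i\ge2$. Both embeddings in \eqref{equation: reduction} then hold. An index with $a_i=1$ contributes $\nu(M_i)\le n_i$ to the sum. By \eqref{equation: nu}, an index with $a_i\ge2$ contributes at most
\[
a_i+2\ell(M_i)\le a_i+2(n_i-1)\le a_in_i.
\]
The total is at most $N$.
\end{proof}

We can now state the main theorem.

\begin{thm}
\label{theorem: main}
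Let $d,N\ge3$, and let $G$ be a finite abelian group.
\begin{enumerate}[(1)]
\item Suppose that $d-1$ is prime. Then $G$ acts faithfully and linearly on a smooth hypersurface of degree $d$ in $\PP^{N-1}$ if and only if it is of simple type or exceptional.
\item The same holds for arbitrary $d$ if $G''$ is cyclic, or if $G''$ is a $p$-group with $p^2\nmid d-1$.
\item Suppose that $r(G'')=2$. Then $G$ occurs if and only if it is of simple type or $G\into G_F$, where $F$ has $N$ variables and is a sum, in disjoint variables, of one linked polynomial and any number of polynomials of type $K$.
\end{enumerate}
Every abelian group that occurs has $r(G'')\le N/2$. Hence (2) and (3) give a complete classification for $N\le5$.
\end{thm}
\begin{proof}
All the listed groups occur, by Section \ref{section: models}. An exceptional group has trivial $G''$. So let $G$ be a non-exceptional group that occurs, and take data as in \eqref{equation: reduction}. By \eqref{equation: nu}, we have $r(G'')\le\sum r(P_j)\le N/2$. Proposition \ref{proposition: simple} shows that $G$ is of simple type in each of the following two situations.
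\begin{enumerate}[(a)]
\item We have $s\ge r(G'')$. Use the list $(a_1,\dots,a_t,1^s)$ and the bound $\nu(P_j)\ge\ell(P_j)+1$.
\item We have $\nu(P_j)=\ell(P_j)+\max\{r(P_j),1\}$ for all $j$. Use the list $(a_1,\dots,a_t,1^{s'})$, where $s'=\sum\max\{r(P_j),1\}$ is at least $s$ and at least $r(G'')$.
\end{enumerate}
If $G''$ is cyclic, then (a) holds. If $G''$ is a $p$-group with $p^2\nmid d-1$, then (b) holds by Proposition \ref{proposition: prime}. This proves (2), which contains (1).

If $r(G'')=2$ and neither (a) nor (b) holds, then $s=1$, $P_1\cong G''$ and $\nu(P_1)=\ell(P_1)+1$. Proposition \ref{proposition: rank two} and Lemma \ref{lemma: sum} give (3).
\end{proof}

\begin{rmk}
Zheng's theorem \cite[Theorem 4.3]{Zheng} is the case of (2) in which $G''$ is cyclic and the action is liftable. For cubics, there are no exceptional groups, $G'$ is the odd part of $G$, and $\ell(G'')=\log_2|G''|$. So Proposition \ref{proposition: simple} is a complete criterion for cubics of any dimension. Note that we classify abstract groups. A given action need not preserve a simple polynomial, as the examples in \cite[Theorem 4.2]{PZ} show.
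\end{rmk}

\begin{thm}
\label{theorem: range}
Let $d,N\ge3$. Every abelian group that occurs for $(d,N)$ is of simple type if and only if one of the following holds: $N=3$; or $d=3$; or $d-1$ is prime and $N\ge5$.
\end{thm}
\begin{proof}
In these cases there are no exceptional groups, and $G''$ is cyclic when $N=3$. So Theorem \ref{theorem: main} applies.

If $N=4$ and $d-1$ is an odd prime, then $(\ZZ/2)^4$ occurs. It is not of simple type, since a finite diagonal subgroup of $\PGL(4,\CC)$ has rank at most $3$.

Finally, let $N\ge4$, and suppose that $d-1$ has a divisor $f$ with $1<f<d-1$. A polynomial of type $L_{N-2,1}^f$ shows that
\[
P=\ZZ/\bigl((d-1)^{N-2}/f\bigr)\times\ZZ/f
\]
occurs. We have $r(P)=2$ and $\ell(P)=N-1$. By Proposition \ref{proposition: simple}, a simple polynomial $F$ with $P\into G_F$ needs at least $N+1$ variables.
\end{proof}

\section{Application to Abelian $2$-Groups}
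\label{section: two}
In this section $d$ is odd, and $\kappa=2^v$ is the largest power of $2$ dividing $d-1$. For $v\ge2$, simple polynomials can miss some $2$-groups. We show that they still give the largest order in each rank.

\begin{lem}
\label{lemma: kernel}
Let $S$ be an admissible multiset generating a $2$-group $M$, and let $\phi\colon M\to\ZZ/2$ be a nonzero homomorphism. Then $|M|\le\kappa^{m(\ker\phi)}$.
\end{lem}
\begin{proof}
We use induction on $|M|$. Let $I$ be the set of elements of $S$ with $\phi=1$. Consider the partitions of $I$ such that, for each part $I_\alpha$, the group $H_\alpha$ generated by the differences of its elements has order at most $\kappa^{|I_\alpha|-1}$. The partition into singletons is one of them. Choose one with the fewest parts, pick $c_\alpha\in I_\alpha$, and put $J_\alpha=qc_\alpha+H_\alpha$. Then
\[
qI_\alpha\subset J_\alpha\subset\langle I_\alpha\rangle\cap\ker\phi,\qquad m(J_\alpha)\ge|I_\alpha|.
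\]
The cosets $J_\alpha$ are pairwise disjoint. Indeed, if $J_\alpha$ met $J_\beta$, then $q(c_\alpha-c_\beta)\in H_\alpha+H_\beta$. The differences in $I_\alpha\cup I_\beta$ would generate a group of order at most $\kappa|H_\alpha||H_\beta|$, so we could merge the two parts.

Call a subgroup an \emph{$S$-subgroup} if it is generated by elements of $S$. Let $K$ be an $S$-subgroup and $T$ a subset of $K\cap\ker\phi$. Call $(K,T)$ \emph{good} if $|K|\le\kappa^{m(T)}$, and $T\cap J_\alpha=\emptyset$ whenever $I_\alpha\not\subset K$. The pair $(0,\emptyset)$ is good. Choose a good pair with $K$ maximal. We claim that
\begin{equation}
\label{equation: closed}
J_\alpha\cap K\ne\emptyset\quad\Longrightarrow\quad I_\alpha\subset K.
\end{equation}
If this fails for $\alpha$, then $qc_\alpha\in K+H_\alpha$. So $K$ has index at most $\kappa|H_\alpha|\le\kappa^{m(J_\alpha)}$ in $K+\langle I_\alpha\rangle$. Since $J_\alpha$ is disjoint from $T$ and from the other $J_\beta$, the pair $(K+\langle I_\alpha\rangle,T\cup J_\alpha)$ is good. This contradicts maximality. By \eqref{equation: closed}, we may now take $T=K\cap\ker\phi$.

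If $K=M$, we are done. Otherwise let $K_1$ be a minimal $S$-subgroup strictly containing $K$. Let $s$ be any element of $S$ in $K_1\setminus K$. By minimality, $s$ generates $K_1/K$. The element $qs\in S$ does not, so $qs\in K$. Hence $[K_1:K]\le\kappa$. Moreover $\phi(s)=0$, since $s\in I_\alpha$ would give $qs\in J_\alpha\cap K$, contrary to \eqref{equation: closed}. If $K_1=M$, we conclude that $|M|\le\kappa^{m(T)+1}\le\kappa^{m(\ker\phi)}$.

Suppose that $K_1\ne M$. Let $\psi\colon K_1\to\ZZ/2$ be the nonzero homomorphism that vanishes on $K$, and put $\phi_1=\phi|_{K_1}+\psi$. Then $\phi_1=\phi$ on $K$, and $\phi_1=1$ on all elements of $S$ in $K_1\setminus K$. So $\phi_1\ne0$ and $m(\ker\phi_1)=m(T)$. The induction hypothesis for $S\cap K_1$ gives $|K_1|\le\kappa^{m(T)}$. Thus $(K_1,T)$ is good, which again contradicts maximality.
\end{proof}

\begin{thm}
\label{theorem: bound}
Let $d$ be odd, and let $P$ be an abelian $2$-group of rank $r$. Then $|P|\le2^{v(\nu(P)-r)}$. If $P$ occurs for $(d,N)$, then $|P|\le2^{v(N-r)}$, and this is sharp for all $1\le r\le N/2$.
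\end{thm}
\begin{proof}
We may assume $r\ge1$. Take an admissible multiset of size $\nu(P)$ generating $P$, and take $\phi$ as in the proof of Lemma \ref{lemma: count}(2). Then $m(\ker\phi)\le\nu(P)-r$, and Lemma \ref{lemma: kernel} gives the first bound. The second follows by applying the first to the groups $P_j$ of Theorem \ref{theorem: reduction}. Equality holds for the Sylow $2$-subgroup of $G_F$, where $F$ is a sum of $r$ chains with at least two variables each.
\end{proof}

We do not know whether the analogous bound holds for odd primes $p$ with $p^2\mid d-1$. In the case of equality with $N=2r$, the groups that occur encode a partition problem.

\begin{thm}
\label{theorem: hard}
Let $k,c\ge1$, and let $\delta_1,\dots,\delta_n\le c$ be positive integers with sum $kc$. Put $v=2c$, $d=2^v+1$ and $N=2(n+k)$. The group
\[
G=(\ZZ/d)^{k-1}\times(\ZZ/2^{v+c})^k\times\prod_{i=1}^n\ZZ/2^{v-\delta_i}
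\]
occurs for $(d,N)$ if and only if the $\delta_i$ can be divided into $k$ classes, each with sum $c$. Consequently, it is NP-hard to decide whether a product of cyclic groups occurs for a given pair $(d,N)$, all integers being written in binary.
\end{thm}
\begin{proof}
Suppose that $G$ occurs, and take data as in \eqref{equation: reduction}. By \eqref{equation: nu},
\[
N=2r(G'')\le\sum2r(P_j)\le\sum\nu(P_j)\le N-\sum a_i.
\]
So $t=0$ and $\nu(P_j)=2r(P_j)$ for all $j$. In particular, no $P_j$ is trivial. Since $D(1^s)\cong(\ZZ/d)^{s-1}$, we have $s\ge k$. Theorem \ref{theorem: bound} gives $|P_j|\le2^{vr(P_j)}$, while $|G''|=2^{vr(G'')}$. Hence $G''\cong\prod P_j$ and $|P_j|=2^{vr(P_j)}$ for all $j$. The cyclic factors of $G''$ are thus distributed among the $P_j$, and each $P_j$ must receive a factor $\ZZ/2^{v+c}$. Therefore $s=k$, each $P_j$ receives exactly one such factor, and the $\delta_i$ of its other factors have sum $c$.

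\smallskip

For the converse, Theorem \ref{theorem: reduction} lets us treat one class at a time. So suppose that $\delta_1+\cdots+\delta_n=c$, and let
\[
M=\ZZ/2^{v+c}\oplus\bigoplus_{i=1}^n\ZZ/2^{v-\delta_i},
\]
with standard generators $\xi,\epsilon_1,\dots,\epsilon_n$. We must show that $\nu(M)\le2(n+1)$. Put $\epsilon_{n+1}=0$ and $h_i=\delta_{i+1}+\cdots+\delta_n$. For $0\le i\le n$, take variables $x_i$ and $y_i$ with weights
\[
\alpha_i=2^{h_i}\xi+\epsilon_{i+1},\qquad\beta_i=-2^{v+h_i}\xi.
\]
These weights generate $M$, so they define a faithful diagonal action of the dual group. Note that $\beta_0=0$ and $2^c\beta_j=0$ for all $j$. For $i<n$, the integer $g_i=2^{v-\delta_{i+1}}$ is divisible by $2^c$ and satisfies $g_i\alpha_i=-\beta_{i+1}$. Hence the monomials
\begin{equation}
\label{equation: monomials}
y_j^{d-1}\cdot y_0,\qquad x_i^{g_i}y_j^{d-1-g_i}\cdot y_{i+1}\quad(i<n),\qquad x_i^{d-1}\cdot y_i
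\end{equation}
are invariant. For $i<j$, the weight $\beta_i$ is an even multiple of $\beta_j$, so $\beta_i-\beta_j$ generates $\langle\beta_j\rangle$. Thus $b(\beta_i-\beta_j)+\beta_j=0$ for some $0\le b<2^c$, and $y_i^by_j^{d-b}$ is invariant too.

We check Lemma \ref{lemma: smooth} for a set $J$ of variables. If $J$ contains two of the $y_j$, the last monomial gives the first alternative. If it contains none, we use the monomials $x_i^{d-1}y_i$. Suppose that it contains exactly one, say $y_j$. In \eqref{equation: monomials}, take the first monomial, the second for each $x_i\in J$ with $i<j$, and the third for each $x_i\in J$ with $i\ge j$. If one of their last factors is $y_j$, the first alternative holds. Otherwise the last factors are $|J|$ distinct variables outside $J$. So a general invariant polynomial is smooth, as required.

\smallskip

The problem \textsc{3-Partition} asks for such a division into classes when $n=3k$ and $c/4<\delta_i<c/2$. It is NP-complete even when the integers are written in unary \cite{GJ}. The integers $d$, $N$ and the orders of the factors of $G$ can be written in binary in time polynomial in the size of this input. The last assertion follows.
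\end{proof}

\end{document}
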